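\documentclass[reqno,11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,esint,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\cL}{\mathcal L}

\title[Sharp local stability for the critical Laplace equation]{Sharp local stability for the critical Laplace equation under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider positive solutions of
\[
-\Delta u=N(N-2)u^{\frac{N+2}{N-2}}
\]
on a single ball $B(o,R)$ of a manifold with nonnegative Ricci curvature or, more generally, of an $\RCD(0,N)$ space. We show that if $u(o)R^{(N-2)/2}$ is large, then near $o$ the solution is close to one Talenti bubble and the space is close to a volume cone. The rates are optimal and the constants depend only on $N$. The limit $R\to\infty$ is the rigidity theorem for entire solutions. We also deduce that a manifold must be flat to high order at every blow-up point.
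\end{abstract}

\maketitle

\noindent\textsc{MSC (2020):} 35B33, 35B35, 35B44, 53C21, 53C23.

\noindent\underline{Keywords}: critical equations, quantitative rigidity, nonnegative Ricci curvature, blow-up.

\section{Introduction and statement of the results}

By a theorem of Caffarelli, Gidas and Spruck \cite{CGS}, the positive solutions in $\R^N$, $N\ge3$, of the critical Laplace equation
\begin{equation}\label{eq}
-\Delta u=N(N-2)u^{\frac{N+2}{N-2}}
\end{equation}
are the Talenti bubbles
\[
U_{a,x_0}=\Big(\frac{a}{a^2+d(x_0,\cdot)^2}\Big)^{\frac{N-2}2},\qquad a>0 .
\]
Fogagnolo, Malchiodi and Mazzieri \cite{FMM} studied \eqref{eq} on complete noncompact manifolds with $\Ric\ge0$. They proved that an entire solution with $u=O(d(o,\cdot)^{-(N-2)/2})$ forces the manifold to be $\R^N$ and $u$ to be a bubble, provided that either $u$ has finite energy or the volume satisfies a growth condition. All the extra assumptions were removed by Catino and Monticelli \cite{CM} for $N=3$, by Ciraolo, Farina and Polvara \cite{CFP} for $N\le5$, and recently by He, Sun and Wang \cite{HSW} in every dimension. The last paper also treats the $p$-Laplacian and proves a local $\sup\times\inf$ inequality. Wei \cite{Wei} extended the rigidity to equations with a subharmonic coefficient.

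\smallskip

In this note we drop the assumption that the solution is entire, and we determine how much rigidity a solution on one ball still imposes. Cones over spaces with positive curvature also carry bubbles, and they can be limits of smooth manifolds. We therefore work in $\RCD(0,N)$ spaces $(X,d,\m)$ with real $N>2$, a class that contains every complete $N$-manifold with $\Ric\ge0$. By a \emph{solution} we mean a positive, locally Lipschitz weak solution of \eqref{eq}. We write
\[
\theta_x(t)=\frac{\m(B(x,t))}{t^N}.
\]

\begin{theorem}\label{main}
For every $N>2$ there are constants $\kappa,c_0,C>0$ with the following property. Let $u$ be a solution in a ball $B(o,R)$ of an $\RCD(0,N)$ space, and suppose that
\[
\ell:=u(o)^{-\frac2{N-2}}\le\kappa R .
\]
Then $u$ attains its maximum over $B(o,c_0R)$. Let $x_0$ be a maximum point, and put
\[
r=d(x_0,\cdot),\qquad a=u(x_0)^{-\frac2{N-2}}\le\ell,\qquad \sigma=a\Big(\frac aR\Big)^{\frac{N-2}N}.
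\]
Then $r(o)\le C\ell$, and
\begin{equation}\label{main-u}
\Big|\frac{u}{U_{a,x_0}}-1\Big|\le C\Big(\frac{a+r}{R}\Big)^{\frac{N-2}N}\le\frac12\qquad\text{in }B(o,c_0R).
\end{equation}
Moreover,
\begin{equation}\label{main-vol}
0\le1-\frac{\theta_{x_0}(t_2)}{\theta_{x_0}(t_1)}\le C\Big[\frac{\sigma}{t_1}+\Big(\frac{t_2}R\Big)^{N-2}\Big]\qquad\text{for all }0<t_1<t_2 .
\end{equation}
\end{theorem}

No energy bound, boundary condition or volume lower bound is assumed. The theorem is a dichotomy. Either $u(o)\le CR^{-(N-2)/2}$, which is the decay rate assumed in \cite{FMM}, or $u$ is close to a single bubble and the space is almost a volume cone at all scales between $\sigma$ and $R$.

If $u$ is entire, the bound $r(o)\le C\ell$ shows that one point $x_0$ serves for all large $R$. Letting $R\to\infty$ gives $u=U_{a,x_0}$ and shows that $\theta_{x_0}$ is constant. A manifold is then $\R^N$, by the equality case of the Bishop--Gromov inequality, and an $\RCD(0,N)$ space is a cone, by \cite{DG}. So Theorem \ref{main} contains the rigidity theorems for \eqref{eq} quoted above.

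The exponent in \eqref{main-u} and both terms in \eqref{main-vol} are optimal, even among smooth manifolds with nonnegative sectional curvature.

\begin{theorem}\label{sharp}
For every integer $n\ge3$ there is $c>0$ as follows. In each of the two cases below there are a complete rotationally symmetric metric on $\R^n$, with pole $o$ and nonnegative sectional curvature, and a solution in $B(o,R)$, with $N=n$ and maximum $u(o)=1$, that have the stated property.
\begin{enumerate}
\item[(i)] Given $R\ge1/c$ and $\sigma=R^{-(n-2)/n}$,
\[
\inf_{a>0,\,x}\ \sup_{B(o,4)}\Big|\frac u{U_{a,x}}-1\Big|\ge c\sigma,\qquad
1-\frac{\theta_o(2t)}{\theta_o(t)}\ge c\,\frac\sigma t\quad\text{for all }t\ge\sigma/c .
\]
\item[(ii)] Given $1\le t\le cR$, one has $1-\theta_o(4t)/\theta_o(t)\ge c\,(t/R)^{n-2}$.
\end{enumerate}
\end{theorem}

The manifolds in (i) converge to a non-flat cone as $R\to\infty$. Thus no estimate with dimensional constants can give closeness to $\R^n$ itself. On a fixed manifold, however, the conclusion is Euclidean.

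\begin{theorem}\label{weyl}
Let $(M,g)$ be a complete manifold of dimension $n\ge3$ with $\Ric\ge0$, and let $u_j$ be solutions, with $N=n$, in an open set $\Omega$. If $x_j\to x\in\Omega$ and $u_j(x_j)\to\infty$, then
\[
|B(x,t)|=\omega_nt^n\big(1-o(t^{n-2})\big)\qquad\text{as }t\to0 .
\]
In particular, the Ricci tensor vanishes at $x$ if $n\ge4$, and the whole curvature tensor vanishes at $x$ if $n\ge6$.
\end{theorem}

Estimate \eqref{main-u} says in particular that every blow-up point is isolated and simple, in the language of the compactness theory for the Yamabe equation. Theorem \ref{weyl} is a counterpart of the Weyl vanishing theorem of that theory, proved for $n\le24$ in \cite{KMS}. In nonnegative Ricci curvature, stability for the Sobolev inequality was studied by Nobili and Violo \cite{NV}, for almost extremal functions on the whole space. To our knowledge, the rates above are new even in the smooth case. We do not obtain a rate for the Gromov--Hausdorff distance to a cone.

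\smallskip

The proof uses the function $P$ of \cite{CFP}, whose subharmonicity is the identity of Obata \cite{Ob} used in \cite{FMM}. The superharmonicity of $u(K-P)$ was exploited by Wei \cite{Wei}. Lemma \ref{cone} and Proposition \ref{harnack} are variants of the contact argument of \cite[Proposition 5.2]{HSW} and \cite[Lemma 3.2]{Wei}, and in the smooth case Corollary \ref{interior} is \cite[Theorem 1.5]{Wei}. A barrier depending on $u$ appears in \cite[Lemma 3.1]{HSW}, where it gives an upper bound for $P$ with a small non-explicit exponent. The two main new steps are a two-sided estimate for $P$ at the natural order $R^{2-N}$ (Proposition \ref{linear}), and a transport argument that turns it into a pointwise estimate with the optimal exponent.

\medskip

\textbf{Summary.} Section 2 collects the linear estimates that we need. Section 3 studies the function $P$. Section 4 contains the proofs of Theorems \ref{main}, \ref{weyl} and \ref{sharp}, in this order.

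\section{Preliminary estimates}

Throughout, $(X,d,\m)$ is an $\RCD(0,N)$ space with $\operatorname{supp}\m=X$, and $d_x=d(x,\cdot)$. The constants $c,C>0$ depend only on $N$. Suprema and infima are essential ones, and differential inequalities are meant weakly. We fix the exponent
\[
q=\frac{2N}{2N-3}\in\Big(\frac N{N-1},\frac N{N-2}\Big).
\]
We use the following known facts, all classical on manifolds.

\smallskip
\emph{Comparison} \cite{St,Gi,AGS}. The space is proper and geodesic, and $\theta_x$ is nonincreasing. Hence $t\mapsto\m(B(x,t))$ is locally Lipschitz, and a ball of radius $\tau t$, $\tau\le1$, centred in $B(x,t)$ has measure at least $(\tau/2)^N\m(B(x,t))$. One has $|\nabla d_x|=1$ and $\Delta d_x^2\le2N$, so $d_x^{2-N}$ is subharmonic away from $x$. A locally Lipschitz function with $|\nabla h|\le\Lambda$ a.e.\ in an open set is $\Lambda$-Lipschitz along geodesics in that set.

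\smallskip
\emph{Weak Harnack inequality.} If $z\ge0$ and $\Delta z\le F$ in $B(x,2t)$, with $F$ bounded, then
\begin{equation}\label{WH}
\Big(\fint_{B(x,t)}z^q\Big)^{1/q}\le C\inf_{B(x,t)}z+Ct^2\Big(\fint_{B(x,2t)}|F|^N\Big)^{1/N}.
\end{equation}
If $\Delta z=F$, the left side can be replaced by $\sup_{B(x,t)}z$. This is Moser's theorem \cite[Theorems 8.17, 8.18]{GT}. Its proof uses only doubling, the Poincar\'e inequality \cite{Ra}, and the resulting Sobolev inequality on balls with exponent $2N/(N-2)$; see \cite{BB}.

\smallskip
\emph{Bochner inequality} \cite[Theorem 3.5]{ZZ}. If $z\in W^{1,2}_\loc$ and $\Delta z\in W^{1,2}_\loc\cap L^\infty_\loc$ in an open set, then there $|\nabla z|^2\in W^{1,2}_\loc\cap L^\infty_\loc$ and
\begin{equation}\label{bochner}
\tfrac12\Delta|\nabla z|^2\ge\tfrac1N(\Delta z)^2+\langle\nabla z,\nabla\Delta z\rangle .
\end{equation}

Testing with $1$ shows that \eqref{eq} has no solution on the whole of a compact space. So a Sobolev function with zero gradient and with compact support in the domain of a solution vanishes. We use this whenever we apply the maximum principle.

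\begin{lemma}\label{super}
If $z\ge0$ is superharmonic in $B(x,2T)$ and $0<t\le T$, then
\[
\inf_{B(x,t)}z\le C(T/t)^{N-2}\inf_{B(x,T)}z .
\]
\end{lemma}

\begin{proof}
Let $\mu=\inf_{B(x,t)}z$. On $\{t\le d_x\le3T/2\}$, compare $z$ with the subharmonic function $\mu t^{N-2}(d_x^{2-N}-(3T/2)^{2-N})$. This gives $z\ge c\mu(t/T)^{N-2}$ in $B(x,T)$.
\end{proof}

The next lemma recognises a distance function from its gradient and its Laplacian.

\begin{lemma}\label{cone}
For every $\eta\in(0,1)$ there is $\delta=\delta(\eta,N)\in(0,\eta)$ with the following property. Let $h\ge0$ be locally Lipschitz in $B(x,4s)$, with $|\nabla h|\le1$ and $\Delta h^2\ge2N(1-f)$, where $0\le f\le1$. If $h(x)\le\delta s$ and $\fint_{B(x,4s)}f\le\delta$, then $|h-d_x|\le\eta s$ in $B(x,s)$.
\end{lemma}

\begin{proof}
We have $h\le d_x+\delta s$. So $z=d_x^2-h^2+9\delta s^2$ is nonnegative in $B(x,4s)$. It satisfies $z(x)\le9\delta s^2$ and $\Delta z\le2Nf$, and \eqref{WH} gives $\fint_{B(x,2s)}z\le C\delta^{1/N}s^2$.

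Let $y\in B(x,s)$ and write $z(y)=\tau s^2$, so that $\tau\le10$. Since $z$ is $Cs$-Lipschitz in $B(x,2s)$, we have $z\ge\tau s^2/2$ in $B(y,c\tau s)$. Hence $\tau^{N+1}\le C\delta^{1/N}$. For small $\delta$ we get $d_x^2\le h^2+\eta^2s^2$ in $B(x,s)$, and so $h\ge d_x-\eta s$.
\end{proof}

\section{The auxiliary function $P$}

Given a solution $u$, set
\[
v=u^{-\frac2{N-2}},\qquad b=\sqrt v,\qquad P=\frac{|\nabla v|^2+4}{4v},\qquad \cL f=\operatorname{div}(u^2\nabla f).
\]
For a Euclidean bubble, $v=a+d_{x_0}^2/a$ and $P=1/a$. In general $u=b^{2-N}$, and
\begin{equation}\label{basic}
\Delta v=2NP,\qquad |\nabla b|^2=P-\frac1v,\qquad \cL\Big(\frac wu\Big)=u\big(\Delta w+N(N-2)v^{-2}w\big).
\end{equation}
The problem is invariant under the rescaling $d\mapsto\lambda d$, $v\mapsto\lambda v$, $P\mapsto P/\lambda$, and so are all the statements of Theorem \ref{main}.

\begin{proposition}\label{sub}
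We have $P\in W^{1,2}_\loc\cap L^\infty_\loc$ and $\cL P\ge0$. Consequently, for every constant $K$,
\begin{equation}\label{uKP}
\Delta\big(u(K-P)\big)\le-N(N-2)v^{-2}u(K-P).
\end{equation}
\end{proposition}

\begin{proof}
The regularity of $P$ follows from the Bochner inequality for $u$. Since $\Delta v=2NP$, we may then apply \eqref{bochner} to $v$. As $|\nabla v|^2=4(Pv-1)$, it reads
\[
2\big(v\Delta P+2\langle\nabla v,\nabla P\rangle+2NP^2\big)\ge4NP^2+2N\langle\nabla v,\nabla P\rangle .
\]
Multiplying by $v^{1-N}/2$ gives $\cL P\ge0$. Then \eqref{uKP} follows from \eqref{basic}.
\end{proof}

We have no a priori control on the weight $u^2$ in $\cL$. Nevertheless, $K-P$ satisfies a uniform weak Harnack inequality.

\begin{proposition}\label{harnack}
If $u$ is a solution in $B(x,12S)$ and $P\le K$ there, then
\[
\fint_{B(x,S)}(K-P)\le C\inf_{B(x,S)}(K-P).
\]
\end{proposition}

\begin{proof}
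Rescale so that $K=1$, and let $f=1-P\in[0,1]$. Then $|\nabla b|\le1$, and $uf$ is superharmonic. Fix $\lambda>\inf_{B(x,S)}f$. We must show that $\fint_{B(x,S)}f\le C\lambda$, and we may assume that $\lambda$ is small.

Let $E$ be the support of the restriction of $\m$ to $\{f<\lambda\}$. It is closed and meets $B(x,S)$. Suppose that $y\in E$ and $B(y,2t)\subset B(x,12S)$. Then $\inf_{B(y,t)}uf\le\lambda u(y)$, and $u\ge(b(y)+t)^{2-N}$ in $B(y,t)$. By \eqref{WH},
\begin{equation}\label{star}
\fint_{B(y,t)}f\le C\lambda\Big(1+\frac t{b(y)}\Big)^{N-2}.
\end{equation}

Let $y$ maximise $4b-d_x$ on $E\cap\overline B(x,3S)$, and put $L=1/\delta(1/8,N)>8$. We claim that $b(y)\ge S/L$. Then \eqref{star} with $t=4S$ finishes the proof.

Suppose instead that $s:=Lb(y)<S$. The maximum exceeds $-S$, so $d_x(y)<S+4b(y)<2S$. For small $\lambda$, \eqref{star} with $t=4s$ lets us apply Lemma \ref{cone} to $h=b$. Thus $b\ge d_y-s/8$ in $B(y,s)$.

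There is a point $y'\in E$ with $s/2<d(y,y')<s$. Otherwise $f\ge\lambda$ in this annulus, and testing $\cL f\le0$ with $(\lambda-f)_+\mathbf 1_{B(y,s)}$ gives $f\ge\lambda$ in $B(y,s)$, although $y\in E$. Now $y'\in B(x,3S)$, and
\[
(4b-d_x)(y')-(4b-d_x)(y)\ge3d(y,y')-\frac s2-\frac{4s}L>0 .
\]
This contradicts the choice of $y$.
\end{proof}

\begin{corollary}\label{interior}
If $u$ is a solution in $B(x,2s)$, then $\sup_{B(x,s)}P\le Cs^{-2}\sup_{B(x,2s)}v$.
\end{corollary}

\begin{proof}
Let $\bar v=\sup_{B(x,2s)}v$ and $K(t)=\sup_{B(x,t)}P$. Test $\Delta v=2NP$ with $\varphi^2$ and use $|\nabla v|^2\le4Pv$. This gives $\int P\varphi^2\le C\int v|\nabla\varphi|^2$.

Let $s\le t<t'\le3s/2$. Apply Proposition \ref{harnack}, with $K=K(t')$ and $S=(t'-t)/12$, at each point of $B(x,t)$. We obtain
\[
K(t)\le(1-c)K(t')+C\bar v\,(t'-t)^{-2}.
\]
Iterate along the radii $t_i=\frac s2(3-\tau^i)$, where $\tau<1$ satisfies $\tau^2>1-c$.
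\end{proof}

We now show that $P$ is constant up to an error of order $R^{2-N}$.

\begin{proposition}\label{linear}
Let $u$ be a solution in $B(o,R)$ with $\ell=v(o)\le\kappa R$. If $\kappa$ is small enough, there is $s\in[cR,R]$ such that $v$ attains its minimum over $B(o,s)$. Let $x_0$ be a minimum point and $r=d_{x_0}$. Then $r(o)\le\min\{C\ell,s/4\}$, and after a rescaling
\begin{gather}
c(1+r)\le b\le C(1+r),\qquad P\le\min\{2,\ 1+CR^{2-N}b^{N-2}\}\qquad\text{in }B(o,s),\label{lin1}\\
\Big(\fint_{B(x_0,t)}|P-1|^q\Big)^{1/q}\le CR^{2-N}\big(t^{2-N}+t^{N-2}\big)\qquad\text{for }0<t\le s/4.\label{lin2}
\end{gather}
The constants do not depend on $\kappa$.
\end{proposition}

\begin{proof}
We use a small parameter $\eta$, which is fixed in Step 3 in terms of $N$. Until then, the constants $c,C$ do not depend on $\eta$.

\smallskip
\emph{Step 1: a good scale.} Let $K(t)=\sup_{B(o,t)}P$ and $\bar v(t)=\sup_{B(o,t)}v$. Since $P\ge1/v$, we have $K(\ell)\ge1/\ell$. Therefore
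\[
\sqrt{\bar v(\ell)}\le\sqrt\ell+\ell\sqrt{K(\ell)}\le2\ell\sqrt{K(\ell)} .
\]
Corollary \ref{interior}, and Lemma \ref{super} applied to $u$, give
\[
K(R/4)\le CR^{-2}\bar v(R/2)\le C\ell^{-2}\bar v(\ell)\le C_1K(\ell).
\]
Given $\lambda\in(0,1)$, choose $J$ with $(1-\lambda)^JC_1<1$. If $\kappa\le12^{-J}/4$, one of the radii $S=12^{-j}R/4$, $1\le j\le J$, satisfies $K(S)\ge(1-\lambda)K(12S)$.

Rescale so that $K(12S)=1$, and put $s=S/4$. In $B(o,4s)$ we then have $P\le1$, $v\ge1$ and $|\nabla b|\le1$. In particular $1\le b(o)\le\ell\le\kappa R$. Proposition \ref{harnack} gives $\fint_{B(o,4s)}(1-P)\le C\lambda$. Choose first $\lambda$ and then $\kappa$ small in terms of $\eta$. By Lemma \ref{cone} and volume comparison,
\begin{equation}\label{good}
|b-d_o|\le\eta s\quad\text{in }B(o,s),\qquad\fint_{B(o,\eta s)}P\ge\frac78 .
\end{equation}
Here $s/R$ is bounded below in terms of $\eta$ and $N$, and $s$ is as large as we wish if $\kappa$ is small.

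\smallskip
\emph{Step 2: a barrier.} Let $\gamma=\min\{\frac12,\frac{N-2}4\}$. By \eqref{basic},
\begin{equation}\label{vgamma}
\Delta v^{-\gamma}=-\gamma v^{-1-\gamma}\Big[(2N-4-4\gamma)P+\frac{4(1+\gamma)}v\Big]\le-\gamma(N-2)Pv^{-1-\gamma}.
\end{equation}
Set
\[
\eps_0=(s/4)^{2-N},\qquad Q=P-\eps_0\,\frac{1+v^{-\gamma}}u,\qquad P_0=\sup_{B(o,s)}Q .
\]
For small $\eta$, \eqref{good} shows that $Q\le0$ where $s/2<d_o<s$, and that $Q\ge P-2(8\eta)^{N-2}\ge P-\frac18$ in $B(o,\eta s)$. Hence $P_0\in[\frac34,1]$. By definition,
\begin{equation}\label{Pup}
u(P-P_0)\le2\eps_0\qquad\text{in }B(o,s).
\end{equation}
From Proposition \ref{sub}, \eqref{basic} and \eqref{vgamma},
\[
\cL Q\ge(N-2)\eps_0u\,\big(\gamma Pv^{-1-\gamma}-2Nv^{-2}\big).
\]
The right side is nonnegative where $P\ge\frac12$ and $v\ge A:=(4N/\gamma)^2$.

It follows that some $y\in\overline B(o,s/2)$ with $v(y)\le A$ satisfies $\sup_{B(y,t)}Q=P_0$ for all small $t$. Indeed, otherwise compactness gives $k\in(\frac12,P_0)$ with $Q\le k$ on $\{v\le A\}\cap B(o,s)$. Testing with $(Q-k)_+\mathbf 1_{B(o,s)}$ then gives $Q\le k$ in $B(o,s)$, which is false. By \eqref{good}, $d(o,y)\le\sqrt A+\eta s\le2\eta s$.

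Now define
\[
W=u(P_0-P)+\eps_0\Big(1+\frac{4N}\gamma v^{-\gamma}\Big).
\]
Then $0\le u(P_0-Q)\le W\le u(P_0-Q)+C\eps_0$ in $B(o,s)$. By \eqref{uKP} and \eqref{vgamma},
\[
\Delta W\le N(N-2)\big[v^{-2}u(P-P_0)-4\eps_0Pv^{-1-\gamma}\big]\le0 .
\]
The last inequality is clear where $P\le P_0$, and elsewhere it follows from \eqref{Pup}, $P\ge\frac12$ and $v\ge1$. By the choice of $y$, we have $\inf_{B(y,t)}W\le C\eps_0$ for every $t>0$. Since $u|P-P_0|\le W+C\eps_0$, inequality \eqref{WH} gives
\begin{equation}\label{Wy}
\fint_{B(y,t)}u|P-P_0|\le C\eps_0\qquad\text{for }t\le s/4 .
\end{equation}

\smallskip
\emph{Step 3: there is only one bubble.} Let $1\le t\le s/16$. In $B(y,4t)$ we have $b\le Ct$. By \eqref{Pup} and \eqref{Wy},
\[
P\le K_t:=P_0+C(t/s)^{N-2}\quad\text{in }B(y,4t),\qquad\fint_{B(y,4t)}(K_t-P)\le C(t/s)^{N-2}.
\]
So there is $L=L(N)\ge16$ such that, for $L\le t\le s/L$, Lemma \ref{cone} applies with accuracy $1/8$ to $h=b/\sqrt{K_t}$ and $f=1-P/K_t$. Taking $t=2d_y$ gives $b\ge d_y/2$ where $L\le d_y\le s/(2L)$.

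We now fix $\eta\le1/(12L)$. At the points of $B(o,s)$ with $d_y\ge s/(2L)$, \eqref{good} gives $b\ge d_y-3\eta s\ge d_y/2$. Also $1\le b\le\sqrt A+d_y$. Hence $b$ is comparable to $1+d_y$ in $B(o,s)$. Its minimum is therefore attained, and any minimum point $x_0$ satisfies $d(x_0,y)\le C$. So $b$ is comparable to $1+r$. In particular $r(o)\le C\sqrt\ell\le C\ell$, which is at most $s/4$ for small $\kappa$.

We have $\inf_{B(x_0,C)}W\le C\eps_0$. By \eqref{WH} and Lemma \ref{super},
\[
\Big(\fint_{B(x_0,t)}W^q\Big)^{1/q}\le C\eps_0\max\{1,t^{2-N}\}\qquad\text{for }t\le s/4 .
\]
Finally, $1/u\le C(1+t)^{N-2}$ in $B(x_0,t)$, and $\eps_0\le CR^{2-N}$. Rescaling by the factor $P_0\in[\frac34,1]$, we obtain \eqref{lin1} and \eqref{lin2}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
We use the point $x_0$ and the normalisation of Proposition \ref{linear}. Then $a=v(x_0)$ is comparable to $1$ and $R\ge c/\kappa$, so $\sigma$ is small. Write $B_t=B(x_0,t)$ and $\theta=\theta_{x_0}$, and put
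\[
\eps=\sigma^N,\qquad e(t)=\frac\sigma t+\eps t^{N-2}.
\]
Note that $\eps$ is comparable to $R^{2-N}$, and that $e(t)\le C$ for $\sigma\le t\le R$. By \eqref{lin1} and \eqref{lin2},
\begin{equation}\label{Pe}
\sup_{B_t}P\le1+Ce(t),\qquad\fint_{B_t}|P-1|\le Ce(t)\qquad\text{for }\sigma\le t\le s/4 .
\end{equation}

\emph{Step 1: the height of the bubble.} We claim that
\begin{equation}\label{height}
1-C\eps\le a\le1+C\sigma^2 .
\end{equation}
The lower bound follows from $1/v\le P$ and \eqref{lin1} near $x_0$. For the upper bound, note that $v-a\ge0$ vanishes at $x_0$ and that $0\le\Delta v\le4N$. Harnack's inequality gives $v-a\le C\sigma^2$ in $B_{2\sigma}$. Caccioppoli's inequality then gives $\fint_{B_\sigma}|\nabla v|^2\le C\sigma^2$. On the other hand,
\[
\tfrac14|\nabla v|^2=Pv-1\ge a-1-a|P-1| .
\]
Averaging over $B_\sigma$ and using \eqref{lin2}, we find $a-1\le C\sigma^2+C\eps\sigma^{2-N}\le C\sigma^2$.

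\smallskip
\emph{Step 2: an approximate distance, and the volume estimate.} By \eqref{lin1},
\[
(P-1)v\le C_2\eps\big(1+(v-1)_+^{N/2}\big).
\]
By \eqref{height}, we can enlarge $C_2$ so that $a-1+C_2\eps>0$. In $B(o,s)$ define
\[
\rho=\sqrt{v-1+C_2\eps}.
\]
Then $\rho(x_0)\le C\sigma$, $\Delta\rho^2=2NP$, and
\begin{equation}\label{gradrho}
|\nabla\rho|^2=1+\frac{(P-1)v-C_2\eps}{\rho^2}\le1+C\eps\rho^{N-2}.
\end{equation}
Thus $|\nabla\rho|\le C$, and $\rho\le C(\sigma+r)$ in $B_{s/2}$. Insert this in \eqref{gradrho} and integrate along geodesics from $x_0$. For $\sigma\le t\le s/4$ we get
\begin{equation}\label{rhoup}
|\nabla\rho|^2\le1+Ce(t),\qquad\rho\le r+Cte(t)\qquad\text{in }B_t .
\end{equation}
Now test $\Delta\rho^2=2NP$ with functions of $r$ that approximate $\mathbf 1_{B_t}$. For a.e.\ $t\in(\sigma,s/4)$,
\[
2N\int_{B_t}P\le2t\,\big(1+Ce(t)\big)\,\frac d{dt}\m(B_t).
\]
By \eqref{Pe}, this yields
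\begin{equation}\label{dtheta}
0\le-\frac{\theta'(t)}{\theta(t)}\le C\,\frac{e(t)}t .
\end{equation}
Integration proves \eqref{main-vol} when $\sigma\le t_1<t_2\le s/4$. In the other cases the bracket in \eqref{main-vol} is bounded below, and there is nothing to prove.

\smallskip
\emph{Step 3: the lower bound for $\rho$.} We start with a rough bound. Let $L\sigma\le t\le R/L$, with $L=L(N)$ large, and let $K=1+Ce(4t)$. By \eqref{Pe} and \eqref{rhoup}, Lemma \ref{cone} applies to $h=\rho/\sqrt K$ and $f=1-P/K$ in $B_{4t}$. It gives $\rho\ge r/2$ where $L\sigma\le r\le R/(2L)$. For larger $r$, \eqref{lin1} gives $\rho\ge cr$. Hence
\[
\Omega_t:=\{x\in B(o,s):\rho(x)<t\}\subset B_{Ct}\qquad\text{for }t\ge\sigma .
\]
Let $Z(t)=\sup_{\Omega_t}(r-\rho)_+$, with $Z(t)=0$ if $\Omega_t$ is empty. Then $Z(\sigma)\le C\sigma$.

Fix $t\in[\sigma,cR]$, with $c$ so small that the above inclusion puts $\Omega_{4t}$ inside $B_{s/8}$. Put
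\[
\zeta=\big(r-\rho-Z(t)\big)_+,\qquad D=\big|1-|\nabla\rho|^2\big| .
\]
The function $\zeta$ is $C$-Lipschitz in $B_{s/4}$, vanishes in $\Omega_t$, and is at most $Ct$ in $\Omega_{4t}$. Where $\zeta>0$,
\[
\langle\nabla\zeta,\nabla\rho\rangle\le|\nabla\rho|-|\nabla\rho|^2\le D .
\]
In $\Omega_{4t}\setminus\Omega_t$, \eqref{gradrho} gives $D\le Ct^{-2}\big((1+t^2)|P-1|+\eps\big)$. By \eqref{lin2},
\begin{equation}\label{D}
\int_{\Omega_{4t}\setminus\Omega_t}D^q\le C\,\tilde e(t)^q\,\m(B_t),\qquad\text{where }\ \tilde e(t)=\Big(\frac\sigma t\Big)^N+\eps t^{N-2}.
\end{equation}

Test $\Delta\rho^2=2NP$ with $\zeta^q\chi(\rho)$, where $\chi(\rho)=\big((4t/\rho)^{2N}-1\big)_+$. This gives
\[
\int_{\Omega_{4t}}\zeta^q\big(-\rho\chi'|\nabla\rho|^2-NP\chi\big)=q\int_{\Omega_{4t}}\zeta^{q-1}\chi\rho\,\langle\nabla\zeta,\nabla\rho\rangle .
\]
In $\Omega_{4t}\setminus\Omega_t$ we have $\chi\le C$, $-\rho\chi'=2N(\chi+1)$ and $P\le2$. So the bracket on the left is at least $2N-CD$. Therefore
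\[
\int_{\Omega_{4t}}\zeta^q\le Ct\int_{\Omega_{4t}\setminus\Omega_t}\zeta^{q-1}D .
\]
By H\"older's inequality and \eqref{D}, $\int_{\Omega_{4t}}\zeta^q\le Ct^q\tilde e(t)^q\m(B_t)$.

Let $x\in\Omega_{2t}$ and write $\zeta(x)=\tau t$, so that $\tau\le C$. Then $\zeta\ge\tau t/2$ in a ball $B(x,c\tau t)\subset\Omega_{4t}$, whose measure is at least $c\tau^N\m(B_t)$. Hence $\tau^{q+N}\le C\tilde e(t)^q$. We have proved that
\[
Z(2t)\le Z(t)+Ct\,\tilde e(t)^\beta,\qquad\beta=\frac q{q+N}=\frac2{2N-1}>\frac1N .
\]
Sum over $t=2^k\sigma$. Because $N\beta>1$, the terms $t(\sigma/t)^{N\beta}$ add up to at most $C\sigma$. Thus
\[
Z(t)\le C\sigma+Ct(\eps t^{N-2})^\beta\le C\sigma+Ct(\eps t^{N-2})^{1/N}\qquad\text{for }\sigma\le t\le cR .
\]

\smallskip
\emph{Step 4: conclusion.} Step 3 and \eqref{rhoup} give $|\rho-r|\le C\sigma(1+r)^{1+\frac{N-2}N}$ in $B_{cR}$. Since $v=1+\rho^2-C_2\eps$,
\begin{equation}\label{vfinal}
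\Big|\frac v{1+r^2}-1\Big|\le C\sigma(1+r)^{\frac{N-2}N}\le C\Big(\frac{a+r}R\Big)^{\frac{N-2}N}\qquad\text{in }B_{cR}.
\end{equation}
By \eqref{height}, we may replace $1+r^2$ by $a+r^2/a=U_{a,x_0}^{-2/(N-2)}$. Both functions are comparable to $v$, so the same bound holds for $|u/U_{a,x_0}-1|$.

Choose $c_0$ small, and then $\kappa$ small. Then every minimum point $x_0$ from Proposition \ref{linear} lies in $B(o,c_0R)$, this ball lies in $B_{cR}$, and the bound is at most $\frac12$ on it. These points $x_0$ are exactly the maximum points of $u$ in $B(o,c_0R)$, and the proof is complete.
\end{proof}

To obtain $o(t^{n-2})$ rather than $O(t^{n-2})$ in Theorem \ref{weyl}, we show that the errors in \eqref{main-vol} are summable over the scales.

\begin{proposition}\label{dini}
There is $c_1=c_1(N)>0$ such that, in the setting of Theorem \ref{main} and for $2a\le t_1<c_1R$,
\[
\int_{t_1}^{c_1R}\frac{|\theta_{x_0}'(t)|}{\theta_{x_0}(t)}\,\frac{dt}{t^{N-2}}\le C\big(R^{2-N}+\sigma t_1^{1-N}\big).
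\]
\end{proposition}

\begin{proof}
We keep the notation of the previous proof, so $t_1\ge1$. By \eqref{dtheta}, the values of $\theta$ on $[\sigma,s/4]$ are all comparable to $\theta(1)$. We multiply $\m$ by a constant so that $\theta(1)=1$.

Let $\nu=2N\m-\Delta r^2$, a nonnegative Radon measure. If $z$ is Lipschitz, then for a.e.\ $t$
\begin{equation}\label{mean}
2t^{N+1}\frac d{dt}\Big(t^{-N}\int_{B_t}z\Big)+\int_{B_t}z\,d\nu=\int_{B_t}\langle\nabla z,\nabla r^2\rangle .
\end{equation}
Taking $z=1$ and using \eqref{dtheta}, we get $\nu(B_t)=-2t^{N+1}\theta'(t)\le Ct^Ne(t)$.

Next let $1\le T\le s/4$ and take $z=r^2-\rho^2+CT^2e(T)$, which is nonnegative in $B_T$ by \eqref{rhoup}. Test $\Delta z\le2N|P-1|$ with $(t^2-r^2)_+$. By \eqref{Pe}, the right side of \eqref{mean} is at most $Ct^{N+2}e(t)$ for $\sigma\le t\le T$. Integrating from $\sigma$ to $T$ gives $\int_{B_T}z\le CT^{N+2}e(T)$. The same bound then holds for $\int_{B_T}|v-1-r^2|$. With $U=U_{1,x_0}$, it follows that
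\begin{equation}\label{L1}
\int_{B_T\setminus B_{T/2}}|u-U|\le CT^2e(T).
\end{equation}

Let $t_2=c_1R$, with $c_1$ so small that $2t_2\le s/4$ and, by \eqref{vfinal}, $u\ge\frac34U$ in $B_{t_2}$. Choose a smooth $\chi=\chi(r)\ge0$ that equals $r^{2-N}$ on $[t_1,t_2]$, is supported in $[t_1/2,2t_2]$, and satisfies $\chi+r|\chi'|+r^2|\chi''|\le Cr^{2-N}$. With $p=\frac{N+2}{N-2}$, the chain rule gives
\begin{gather*}
\Delta\chi=\Big(\chi''+\frac{N-1}r\chi'\Big)\m-\frac{\chi'}{2r}\,\nu,\\
\Delta(u-U)=-N(N-2)(u^p-U^p)\,\m-\frac{N-2}2\,\frac U{1+r^2}\,\nu .
\end{gather*}
We insert these in $\int(u-U)\Delta\chi=\int\chi\,\Delta(u-U)$. The terms in $\nu$ on $\{t_1\le r\le t_2\}$ combine to
\[
\frac{N-2}2\int_{\{t_1\le r\le t_2\}}r^{-N}\Big(u-U+\frac{r^2}{1+r^2}U\Big)d\nu\ge c\int_{\{t_1\le r\le t_2\}}r^{2-2N}\,d\nu .
\]
By \eqref{L1} and the bound on $\nu$, the two cut-off regions contribute at most $Ct_i^{2-N}e(t_i)=C(\sigma t_i^{1-N}+\eps)$, for $i=1,2$. Since $|u^p-U^p|\le Cr^{-4}|u-U|$, the nonlinear term is at most $C\sum T^{-N}e(T)$, summed over dyadic $T\ge t_1$. This is also at most $C(\sigma t_1^{1-N}+\eps)$. Therefore
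\[
\int_{t_1}^{t_2}\frac{|\theta'|}{t^{N-2}}\,dt=\frac12\int_{t_1}^{t_2}\frac{\nu(B_t)}{t^{2N-1}}\,dt\le C\frac{\nu(B_{t_1})}{t_1^{2N-2}}+C\int_{\{t_1\le r\le t_2\}}r^{2-2N}\,d\nu\le C(\sigma t_1^{1-N}+\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Fix $R$ with $B(x,2R)\subset\Omega$, and apply Theorem \ref{main} to $u_j$ in $B(x_j,R)$. The maximum points $y_j$ tend to $x$, and $a_j,\sigma_j\to0$. Since $\theta_{y_j}\to\theta_x$ pointwise, the measures $-d\log\theta_{y_j}$ converge weakly to $-d\log\theta_x$ on $(0,\infty)$. In Proposition \ref{dini}, let $j\to\infty$ and then $t_1\to0$. We get $\int_0^{c_1R}t^{2-n}|\theta_x'|/\theta_x\,dt<\infty$. Hence $\log(\omega_n/\theta_x(t))=o(t^{n-2})$.

By \cite{Gr},
\[
\frac{\theta_x(t)}{\omega_n}=1-\frac{\Scal}{6(n+2)}t^2-\frac{3|\mathrm{Rm}|^2-8|\Ric|^2-5\,\Scal^2+18\Delta\Scal}{360(n+2)(n+4)}t^4+O(t^6),
\]
with all curvatures evaluated at $x$. If $n\ge4$, then $\Scal(x)=0$. So $\Ric(x)=0$, and $\Delta\Scal(x)\ge0$ because $x$ is a minimum point of $\Scal$. If $n\ge6$, the coefficient of $t^4$ vanishes too, and so $\mathrm{Rm}(x)=0$.
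\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix a smooth convex function $\Psi$ with $\Psi=0$ on $[0,1]$ and $\Psi(r)=r-2$ for $r\ge3$. For $\delta\in(0,\frac12]$ and $\tau>0$, let
\[
g=dr^2+\phi(r)^2g_{\mathbb S^{n-1}},\qquad\phi(r)=r-\delta\tau\Psi(r/\tau).
\]
Since $\phi''\le0$ and $\frac12\le\phi'\le1$, the sectional curvature is nonnegative. For $r\ge3\tau$ we have $\phi=(1-\delta)\xi$, where $\xi=r+2\delta\tau/(1-\delta)$.

Let $u$ be the radial solution with $u(0)=1$. It decreases as long as it is positive. Write $k=\frac{n-2}2$ and $U(r)=(1+r^2)^{-k}$. For $r\ge3\tau$, $u$ solves the Euclidean radial equation in the variable $\xi$. So, with $w=\xi^ku$ and a dot for $d/d\log\xi$, the quantity
\[
H=\dot w^2-k^2w^2+(n-2)^2w^{\frac{2n}{n-2}}=\xi^n(u')^2+(n-2)\xi^{n-1}uu'+(n-2)^2\xi^nu^{\frac{2n}{n-2}}
\]
is constant. It vanishes for the solution $U(\xi)$. We have $|\dot w|\le kw+\sqrt{|H|}$, so $\xi^k(w+\sqrt{|H|}/k)$ is nondecreasing. If $w=w_1>0$ at $\xi=\xi_1$, then $u$ stays positive as long as
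\begin{equation}\label{life}
\xi<\xi_1\big(kw_1/\sqrt{|H|}\big)^{1/k}.
\end{equation}

(i) Take $\delta=\frac12$ and $\tau$ small, so that $\xi=r+2\tau$. On $[0,3\tau]$ we have $u=1+O(\tau^2)$ and $u'=O(\tau)$. Hence $H=O(\tau^n)$. For $r\ge3\tau$, the difference $z=u-U(\xi)$ satisfies $|(\xi^{n-1}z')'|\le C\xi^{n-1}|z|$. Therefore $|z'|\le C\tau(\tau/\xi)^{n-1}+C\xi\sup_{[3\tau,r]}|z|$, and Gronwall's lemma gives
\[
u(r)=U(r+2\tau)+O(\tau^2)\qquad\text{for }0\le r\le4 .
\]
By \eqref{life} with $\xi_1=1$, $u$ is positive in $B(o,R)$ for $R=c\tau^{-n/(n-2)}$. So $\sigma$ is comparable to $\tau$. For $t\ge3\tau$,
\[
\theta_o(t)=2^{1-n}\omega_n\big[(1+2\tau/t)^n+O((\tau/t)^n)\big],
\]
which gives the volume bound.

Now suppose that $|u/U_{a,x}-1|\le\mu\tau$ in $B(o,4)$, with $\mu$ small. Then $x\in B(o,1)$, since $U_{a,x}$ increases along the segment from $o$ to $x$ while $u$ decreases. Evaluating at $o$ and at $x$ gives $U_{a,x}(x)=1+O(\mu\tau)$, so $a=1+O(\mu\tau)$. Let $x'$ be the point at distance $1$ beyond $x$ on a ray from $o$ through $x$. Then $U_{a,x}(x')=U(1)+O(\mu\tau)$, whereas $u(x')\le u(1)\le U(1)-c\tau$. Hence $\mu\ge c$.

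(ii) Take $\tau=t\ge1$ and $\delta$ small. Then $u=U$ on $[0,\tau]$. The equation for $\tau^{n-2}u(\tau\,\cdot)$ on $[1,3]$ differs from the Euclidean one by $O(\delta)$ in its first-order coefficient, uniformly in $\tau\ge1$. So at $r=3\tau$ the quantities $u/U$, $u'/U'$ and $\xi/r$ all equal $1+O(\delta)$. Hence $H=O(\delta\tau^{2-n})$, while $w$ is comparable to $\tau^{-k}$ there. By \eqref{life}, $u$ is positive in $B(o,R)$ for $R=c\tau\delta^{-1/(n-2)}$. Finally, $\phi\le(1-\delta/3)r$ on $[3\tau,4\tau]$, and so
\[
1-\frac{\theta_o(4\tau)}{\theta_o(\tau)}\ge c\delta\ge c\Big(\frac\tau R\Big)^{n-2}.\qedhere
\]
\end{proof}

\end{document}
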